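\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Closed Potts chain and the finite-size internal energy
equation for arbitrary planar lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-sided bounds are derived for the partition function of a closed
$q$-state Potts chain with an arbitrary ferromagnetic unit cell.
They are used to prove that the finite-size internal energy equation
$u_L(K)=u_{L'}(K)$ locates the critical point of every periodic planar
Potts ferromagnet with pair interactions and $q>1$.
Namely, the root selected by Wosiek's maximum criterion tends to $K_c$
as the widths grow with $L'/L$ bounded away from one.
Neither self-duality nor isotropy is needed, and the transition may be
of either order.
For the triangular lattice with a general isotropic cell in alternate
faces, a necessary and sufficient condition is found for the equation
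to be exact at finite widths.
This condition is met by a model which is not self-dual.
\end{abstract}

PACS: 05.50.+q, 05.70.Jk, 75.10.Hk

%----------------------------------------------------------------------

\section{Introduction}
\label{sec:Intro}

Much of our knowledge of critical points in two dimensions comes from
strips of finite width.
For any rule that extracts a critical temperature from such strips, one
would like to know when it is exact, and whether it can be trusted when
it is not.

Let $f_L(K)$ be the logarithm of the partition function per unit cell
of an infinitely long cylinder of circumference $L$.
Here $K=1/k_BT$, and $u_L=\partial f_L/\partial K$ is the internal
energy (up to sign).
Wosiek \cite{W94} proposed to identify the critical coupling $K_c$ with
the point of maximum of a ratio of transfer-matrix moments.
In terms of free energies his criterion is
\begin{equation}
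 \label{eq:max}
 f_L(K)-f_{L'}(K)=\max \qquad (L<L'),
\end{equation}
and it leads to the equation
\begin{equation}
 \label{eq:uu}
 u_L(K)=u_{L'}(K).
\end{equation}
Wosiek took $L=1$; general widths were considered in \cite{P95}.

Equation (\ref{eq:uu}) is exact for the isotropic square Potts lattice
\cite{W94,S98a} and for the isotropic triangular and honeycomb Ising
lattices \cite{W94,Sa02}.
Yurishchev \cite{Yu01} solved the double Potts chain with general
interactions and showed that $u_1(K_c)=u_2(K_c)$ for the triangular
lattice with pure three-site couplings in alternate faces.
He also showed that self-duality of an isotropic model is sufficient
for exactness, and he left open whether it is necessary.

In other cases the equation is not exact.
This was found for anisotropic lattices \cite{SLS97}, for the triangular
Potts lattice with $q>2$ \cite{S98a,CJSS04}, and for the kagome lattice
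\cite{BM14}.
Its roots are nevertheless used as estimates of $K_c$
\cite{Yu01a,BMMK11}.
Closely related criteria on finite tori have a rigorous basis at strong
first-order transitions, which for the Potts model means large $q$
\cite{BKM91,BJ92}.
Outside this regime and the exactly solved cases, we know of no proof
that the estimates approach $K_c$.

In the present paper we give such a proof for all periodic planar Potts
ferromagnets and all $q>1$.
Section~\ref{sec:Ring} contains the main tool, a comparison of a closed
Potts chain with an infinite one.
In section~\ref{sec:Planar} we use it to find the exact rate at which
$f_L$ approaches the bulk free energy at every $K\neq K_c$.
It follows that the root of Eq.~(\ref{eq:uu}) selected by the criterion
(\ref{eq:max}) converges to $K_c$.

In section~\ref{sec:Tri} we turn to exactness at finite widths.
For the triangular lattice with a general isotropic cell in alternate
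faces, we determine precisely when Eq.~(\ref{eq:uu}) is exact.
For the model of Ref.~\cite{Yu01} we obtain exactness at all widths and
prove that $u_1=u_L$ has no other root.

In section~\ref{sec:Disc} we show that self-duality is {\em not\/}
necessary for exactness, and we discuss the limits of the results.
Section~\ref{sec:Concl} is a summary.

%----------------------------------------------------------------------

\section{Bounds for closed $q$-state Potts chain with arbitrary unit cell}
\label{sec:Ring}

Consider a finite graph with the Hamiltonian
${\cal H}=-\sum_{e=\langle ij\rangle}J_e\delta_{\sigma_i\sigma_j}$,
where $J_e>0$.
In the Fortuin--Kasteleyn representation,
\begin{equation}
 \label{eq:FK}
 Z=\sum_\omega v^\omega q^{k(\omega)},\qquad
 v^\omega=\prod_{e\in\omega}v_e,\qquad v_e=e^{KJ_e}-1 .
\end{equation}
The sum runs over sets $\omega$ of open bonds, and $k(\omega)$ is the
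number of clusters.
The normalized terms of the sum define a probability measure.
We denote both probabilities and averages by $\phi(\cdot)$.

For real $q\geq1$ we use the following standard facts \cite{G06}.
Increasing functions of $\omega$ are positively correlated (the FKG
inequality).
Fixing the states of some bonds leaves a measure of the same kind on
the other bonds, with some sites merged.
The average of an increasing function does not decrease when the $v_e$
are raised, when bonds are added, or when sites are merged.

Let $S$ be any finite graph with two disjoint ordered sets of sites,
$S_-$ and $S_+$, of equal size.
Gluing $S_+$ of each copy of $S$ to $S_-$ of the next, we get an open
chain of $n$ cells with partition function $Z_n$.
Put $\Lambda=\lim_{n\to\infty}Z_n^{1/n}$.
Gluing $S_+$ to $S_-$ in a single copy, we get a ring with partition
function $Z_\circ$ and measure $\phi_\circ$.

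Call a cluster of the ring {\em winding\/} if it gives rise to infinite
clusters when $\omega$ is repeated periodically along the infinite chain.
Let $N(\omega)$ be the number of winding clusters.
Let ${\cal E}$ be the event that no open path in $S$ joins $S_-$ to $S_+$.
We shall prove that for $q\geq1$
\begin{equation}
 \label{eq:bounds}
 \phi_\circ({\cal E})\;\leq\;\frac{\Lambda}{Z_\circ}\;\leq\;
 \phi_\circ\bigl(q^{-N}\bigr).
\end{equation}

We first set up the transfer matrix.
Its states are the partitions $\pi$ of $S_-$, which we identify with
those of $S_+$.
We write $\pi\leq\pi'$ if $\pi'$ is coarser than $\pi$, and $0$ for the
partition into single sites.
Merge the sites of $S_-$ according to $\pi$ and open the bonds of
$\omega$.
Let $\Phi(\pi,\omega)$ be the partition induced on $S_+$, and let
$k(\pi,\omega)$ be the number of clusters not touching $S_+$.
The map $\Phi$ is increasing in both arguments.
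If $Z_n(\pi)$ refers to the open chain whose left end is merged
according to $\pi$, then
\begin{equation}
 \label{eq:rec}
 Z_{n+1}(\pi)=\sum_\omega v^\omega q^{k(\pi,\omega)}
 Z_n\bigl(\Phi(\pi,\omega)\bigr).
\end{equation}

The ratio $Z_n(\pi)/Z_n(0)$ is the average of $q^{-r}$ in the unmerged
chain, where $r$ is the number of clusters lost by merging.
Since $r$ can only decrease when bonds are opened, this ratio is
nondecreasing in $n$.
It therefore has a limit $h(\pi)\in(0,1]$.
Equation (\ref{eq:rec}) now shows that $Z_{n+1}(0)/Z_n(0)$ converges,
necessarily to $\Lambda$.
It also shows that the distribution of the bonds in the first cell
converges to
\begin{equation}
 \label{eq:P}
 P_\pi(\omega)=v^\omega q^{k(\pi,\omega)}\,
 \frac{h(\Phi(\pi,\omega))}{\Lambda\,h(\pi)} .
\end{equation}
The conditional $P_\pi$-probability that a bond is open, given the
states of some other bonds, increases with $\pi$ and with those states.
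Indeed, this is so for every finite $n$.

For a given $\omega$, iterate $\Phi(\cdot,\omega)$ starting from $0$.
The iterates increase to the least fixed point $\pi_\omega$ of this map.
It is the partition induced on $S_-$ by repeating $\omega$ in all cells
to the left.
Hence $k(\pi_\omega,\omega)$ counts the clusters of the periodic
configuration that meet the given cell but not its set $S_+$.

Such clusters are bounded on the right.
They are therefore finite, because an infinite cluster contains two
copies of one site and is thus invariant under a shift.
Conversely, each nonwinding cluster of the ring has exactly one copy
that meets the cell but not $S_+$.
It follows that $k(\pi_\omega,\omega)$ equals the number of clusters of
the ring minus $N(\omega)$.
At a fixed point the factors $h$ in Eq.~(\ref{eq:P}) cancel, and we get
\begin{equation}
 \label{eq:key}
 P_{\pi_\omega}(\omega)=\frac{Z_\circ}{\Lambda}\,
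 \phi_\circ(\omega)\,q^{-N(\omega)} .
\end{equation}

To obtain the right inequality in (\ref{eq:bounds}), sample all the
measures $P_\pi$ together, bond by bond, with one uniform random number
per bond.
This gives configurations $\omega^\pi$ that increase with $\pi$.
The random map $\pi\mapsto\Phi(\pi,\omega^\pi)$ is then increasing.
As in Tarski's theorem \cite{T55}, its iterates starting from $0$ reach
a fixed point $\bar\pi$, which lies below every $\pi$ with
$\Phi(\pi,\omega^\pi)\leq\pi$.

Put $\omega=\omega^{\bar\pi}$.
Since $\bar\pi$ is fixed by $\Phi(\cdot,\omega)$, we have
$\pi_\omega\leq\bar\pi$.
Consequently
\[
 \Phi(\pi_\omega,\omega^{\pi_\omega})\leq\Phi(\pi_\omega,\omega)
 =\pi_\omega ,
\]
which gives $\bar\pi\leq\pi_\omega$, and so $\bar\pi=\pi_\omega$.
Thus in every sample there is at least one $\omega$ with
$\omega^{\pi_\omega}=\omega$.
For a fixed $\omega$ this equality has probability
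$P_{\pi_\omega}(\omega)$.
Hence $\sum_\omega P_{\pi_\omega}(\omega)\geq1$, which by
Eq.~(\ref{eq:key}) is the required inequality.

For the left inequality we couple $P_\pi$ and $P_0$ by the usual
exploration of the boundary cluster (see, e.g., \cite{A98}).
We again use common random numbers, so that $\omega^0\leq\omega^\pi$.
At each step, however, we examine a bond with an end already joined to
$S_-$ in $\omega^\pi$.
If the process stops without reaching $S_+$, all bonds leaving the
explored set of sites are closed in both configurations.
The rest of the chain then has the same conditional distribution in
both cases, and we complete the two configurations identically.

In this coupling $\omega^\pi\in{\cal E}$ implies that
$\omega^0\in{\cal E}$ and that both configurations induce the same
partition on $S_+$.
For $\omega\in{\cal E}$ the induced partition is $\pi_\omega$, whatever
the merging on $S_-$.
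Therefore
\[
 \sum_{\omega\in{\cal E}}P_{\pi_\omega}(\omega)
 =\sum_\pi P_\pi({\cal E},\,\pi_\omega=\pi)
 \leq\sum_\pi P_0({\cal E},\,\pi_\omega=\pi)\leq1 .
\]
Since $N=0$ on ${\cal E}$, Eq.~(\ref{eq:key}) completes the proof of
(\ref{eq:bounds}).

The weaker bound $Z_\circ\geq\Lambda$ also follows from Ruozzi's
inequality for graph covers \cite{R13}.
We shall need the sharper form (\ref{eq:bounds}), in which both sides
are governed by the probability of a path as long as the ring.

%----------------------------------------------------------------------

\section{Periodic planar Potts lattices with pair interactions}
\label{sec:Planar}

Let $G$ be a connected, locally finite, doubly periodic planar graph
with periodic couplings $J_e>0$, and let $q>1$.
Fix a lattice translation ${\bf a}$.
The cylinder of circumference $L$ is obtained by identifying points
that differ by $L{\bf a}$.
Its free energy is analytic for $K>0$ by the Perron--Frobenius theorem.
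(The transfer matrix along the cylinder, restricted to the partitions
reachable from $0$, is irreducible, since a layer of closed bonds leads
back to $0$.)
We study the correction
\[
 \Delta_L(K)=f_L(K)-f_\infty(K).
\]
In this section $\phi$ and $\phi_L$ are the measures on the plane and
on the cylinder, taken as limits with free boundaries.
The letters $c$ and $C$ denote positive constants independent of $L$.

We rely on the sharpness theorem of Duminil-Copin, Raoufi, and Tassion
(\cite{DRT19}, Theorem~1.2 and the remark after it on quasi-transitive
weighted graphs).
Let $K_c$ be the threshold for the appearance of an infinite cluster,
i.e., of spontaneous order.
The theorem states that for $K<K_c$, in a ball of radius $r$ with all
boundary sites merged,
\begin{equation}
 \label{eq:decay}
 {\rm Prob}(\mbox{the center is joined to the boundary})\leq Ce^{-cr}.
\end{equation}

For $K>K_c$ the same bound holds for the dual model, which has weights
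$q/v_e$ on the dual graph $G^*$.
To see this, take $K'\in(K_c,K)$.
Infinite direct and dual clusters cannot coexist (Sheffield's theorem;
see \cite{DRT19}, Theorem~1.5), so at $K'$ the dual model is not above
its threshold.
At $K$ all its couplings are strictly smaller, and the sharpness theorem
applies.
Moreover, by Euler's formula the free energies of the two models differ
by a term independent of $L$, so that they have the same $\Delta_L$.
We do not assume that $G^*$ resembles $G$.

For $K<K_c$, a site $o$, and a lattice translation ${\bf x}$, put
\[
 \tau({\bf x})=-\lim_{n\to\infty}\frac1n
 \ln\phi(o\leftrightarrow o+n{\bf x}),\qquad m(K)=\tau({\bf a}).
\]
By the FKG inequality the limit exists, $\tau$ is subadditive, and for
all sites $y,z$
\begin{equation}
 \label{eq:two}
 \phi(y\leftrightarrow z)\leq Ce^{-\tau(z-y)} .
\end{equation}
By (\ref{eq:decay}), $\tau$ extends to a norm on the plane.
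Thus $m$ is the inverse correlation length along ${\bf a}$.
For $K>K_c$ we define $m(K)$ in the same way in the dual model.

We now fix $K<K_c$ and a small $\varepsilon>0$, and estimate $\Delta_L$.
The unit ball of $\tau$ has a supporting line at ${\bf a}/m$.
Choose a lattice translation ${\bf b}$ so nearly parallel to this line
that
\begin{equation}
 \label{eq:supp}
 \tau(s{\bf a}+t{\bf b})\geq(m-\varepsilon)|s|
 \qquad\mbox{for all real } s,t .
\end{equation}
We use $(s,t)$ as coordinates.
Let $R$ exceed the extent of every bond in both coordinates.

Take for $S$ the sites with $0\leq s<L+R$ and $0\leq t<M$, together
with those bonds between them whose left end has $s<L$.
Let $S_-$ and $S_+$ be the parts with $s<R$ and $s\geq L$.
For $L\geq R$ the chain is a planar strip of width $M$, and the ring is
a piece of the cylinder of length $M$.
If the parallelogram spanned by ${\bf a}$ and ${\bf b}$ contains $\nu$
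unit cells, then
\begin{equation}
 \label{eq:DL}
 \Delta_L=\lim_{M\to\infty}\frac{1}{\nu LM}\ln\frac{Z_\circ}{\Lambda}
 \;\geq\;0 .
\end{equation}

One consequence of (\ref{eq:decay}) will be used repeatedly.
Take at most $CL^3$ balls on the cylinder, with radius a small fixed
multiple of $L$.
Then for large $L$, whatever the states of the bonds outside the balls,
\begin{equation}
 \label{eq:balls}
 {\rm Prob}(\mbox{some center is joined to the boundary of its ball})
 \leq e^{-cL}.
\end{equation}
In particular, call a part $t_0\leq t<t_0+L$ of the cylinder a
{\em band}.
We say that it is traversed if an open path inside it comes within $R$
of both of its edges.
Placing the centers along the middle of the band, we see that this has
probability at most $e^{-cL}$, whatever happens outside the band.

{\em Upper bound.}
The left inequality in (\ref{eq:bounds}) and the FKG inequality give
\begin{equation}
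 \label{eq:px}
 \ln\frac{Z_\circ}{\Lambda}\leq-\sum_{x\in S_-}\ln(1-p_x),\qquad
 p_x=\phi_L(x\leftrightarrow S_+\mbox{ in }S).
\end{equation}
The sum has at most $CM$ terms.
A path from $x$ that leaves the range $|t-t(x)|\leq L^2$ traverses
$L-1$ consecutive bands, which has probability at most $e^{-cL^2}$.
Any other path from $x$ to $S_+$ produces the following event ${\cal A}$:
the region
\[
 \Pi=\{\varepsilon L\leq s\leq(1-\varepsilon)L,\ |t-t(x)|\leq L^2\}
\]
contains an open path whose ends differ in $s$ by at least
$(1-2\varepsilon)L-2R$.

Enlarge $\Pi$ by $\varepsilon L/2$ on every side to a region $\Pi^+$,
which is still a piece of the planar lattice.
By (\ref{eq:balls}), given any states of the bonds in $\Pi$, with
probability at least $1/2$ no open path joins $\Pi$ to the exterior of
$\Pi^+$.
On this last event, condition on the set of sites joined to the exterior.
The remaining sites carry the free measure of a subgraph of $G$, in
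which ${\cal A}$ has probability at most $\phi({\cal A})$.
Using (\ref{eq:two}) and (\ref{eq:supp}), we find
\[
 \phi_L({\cal A})\leq2\phi({\cal A})
 \leq CL^6e^{-(m-\varepsilon)(1-2\varepsilon)L}.
\]
The probabilities $p_x$ increase with the weights $v_e$, so the
resulting bound on (\ref{eq:px}) also serves for all smaller couplings.
Since $\varepsilon$ is arbitrary,
\begin{equation}
 \label{eq:upper}
 \sup_{0<K'\leq K}\Delta_L(K')\leq e^{-m(K)L+o(L)} .
\end{equation}

{\em Lower bound.}
Choose $n$ and a finite subgraph $\Gamma$ of $G$ such that, in the free
measure on $\Gamma$, the sites $o$ and $o+n{\bf a}$ are joined with
probability at least $e^{-(m+\varepsilon)n}$.
Select in the ring $\lfloor M/3L\rfloor$ disjoint blocks of three bands
each.
In the middle band of a block, place $\lfloor L/n\rfloor$ copies of
$\Gamma$, shifted successively by $n{\bf a}$.
The connections in these copies, together with a bounded number of
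further open bonds, form a path winding once around the cylinder.
By the FKG inequality and comparison with the free measure, this has
probability at least $ce^{-(m+\varepsilon)L}$, whatever happens outside
the block.

Given this, with probability at least $1/2$ neither outer band is
traversed.
The block then contains a whole winding cluster.
Hence $N$ stochastically dominates the number of successes in
$\lfloor M/3L\rfloor$ independent trials, each of probability
$p=\frac12ce^{-(m+\varepsilon)L}$.
The right inequality in (\ref{eq:bounds}) gives
\begin{equation}
 \label{eq:lower}
 \frac{\Lambda}{Z_\circ}\leq
 \bigl[1-(1-q^{-1})p\bigr]^{\lfloor M/3L\rfloor},
 \qquad\mbox{so that}\qquad
 \Delta_L\geq\frac{(1-q^{-1})\,p}{3\nu L^2}.
\end{equation}

For $K>K_c$ we apply both estimates to the dual model; the supremum in
(\ref{eq:upper}) is then taken over $K'\geq K$.
As a result,
\begin{equation}
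 \label{eq:rate}
 \lim_{L\to\infty}\frac1L\ln\bigl[f_L(K)-f_\infty(K)\bigr]=-m(K)
 \qquad\mbox{for every } K\neq K_c .
\end{equation}
Corrections of this form are expected from massive field theory
\cite{L86}.
Equation (\ref{eq:rate}) establishes them on the lattice at all
noncritical temperatures.

{\em Monotonicity of $m$.}
We also need the fact that $m$ strictly decreases as $K$ approaches
$K_c$ from either side.
We adapt an argument of Grimmett and Piza \cite{GP97,G06} to unequal
couplings.
Let $0<K_1\leq K\leq K_2<K_3<K_c$, and let $\phi_K$ be the free measure
in a large box.
Let ${\cal C}$ be the event $o\leftrightarrow o+n{\bf a}$, and let
$d(\omega)$ be the least number of bonds that must be added to $\omega$
to produce it.
The function $|\omega|+d(\omega)$ is increasing, and
$\partial\ln v_e/\partial K\geq J_{\min}=\min_eJ_e$.
The FKG inequality therefore gives
\begin{equation}
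 \label{eq:GP}
 \frac{\partial}{\partial K}\ln\phi_K({\cal C})\geq
 J_{\min}\bigl[\phi_K(|\omega|\mid{\cal C})-\phi_K(|\omega|)\bigr]
 \geq J_{\min}\,\phi_K(d).
\end{equation}

Given all other bonds, a bond is closed with probability $1/(1+v_e)$ or
$q/(q+v_e)$.
At $K_3$ each of these numbers is at most $1-\zeta$ times its value at
$K$, with $\zeta\in(0,1)$ independent of $K\in[K_1,K_2]$.
Sampling bond by bond, we see that $\phi_{K_3}$ dominates $\phi_K$ with
each closed bond opened independently with probability $\zeta$.
By (\ref{eq:two}) and Jensen's inequality,
\[
 Ce^{-nm(K_3)}\geq\phi_{K_3}({\cal C})\geq\phi_K(\zeta^d)
 \geq\zeta^{\phi_K(d)} .
\]
Thus $\phi_K(d)\geq cn$ for large $n$.
Integrate (\ref{eq:GP}) from $K_1$ to $K_2$, and let first the box and
then $n$ grow.
This gives $m(K_1)>m(K_2)$.
Above $K_c$ the same proof applies to the dual weights, since
$-\partial\ln(q/v_e)/\partial K\geq J_{\min}$.

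{\em Position of the maximum.}
Fix $\kappa>1$ and let $\kappa L\leq L'<\infty$.
Take any $0<K_1<K_2<K_c$.
By (\ref{eq:DL}) and (\ref{eq:upper}),
\[
 f_L(K)-f_{L'}(K)\leq\Delta_L(K)\leq e^{-m(K_1)L+o(L)}
 \qquad\mbox{uniformly in } K\leq K_1 .
\]
By (\ref{eq:rate}), on the other hand,
\[
 f_L(K_2)-f_{L'}(K_2)=e^{-m(K_2)L+o(L)} ,
\]
which is larger when $L$ is large.
In the same way one excludes all $K\geq K_1'$, for any $K_1'>K_c$.
The maximum is therefore attained inside $(K_1,K_1')$, where the
derivative must vanish.

We have arrived at the main result.
{\em For every periodic planar Potts ferromagnet with $q>1$, all large
$L$, and $L'\geq\kappa L$, the maximum (\ref{eq:max}) over $0<K<\infty$
is attained.
Every point $K_{L,L'}$ where it is attained is a root of
Eq.~(\ref{eq:uu}), and, uniformly in $L'$,}
\begin{equation}
 \label{eq:main}
 \lim_{L\to\infty}K_{L,L'}=K_c .
\end{equation}
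This covers the anisotropic square, the triangular, and the kagome
lattices mentioned in the Introduction.
The proof uses no information about the model at $K_c$ itself, so the
order of the transition plays no role.

%----------------------------------------------------------------------

\section{Triangular Potts lattice with general interactions in
alternate faces}
\label{sec:Tri}

We now ask when Eq.~(\ref{eq:uu}) is exact at finite widths.
Let $q>1$, and let every up-triangle of the triangular lattice carry
the weight
\begin{equation}
 \label{eq:W}
 W=A+B_1\delta_{\sigma_2\sigma_3}+B_2\delta_{\sigma_3\sigma_1}
 +B_3\delta_{\sigma_1\sigma_2}+C\delta_{\sigma_1\sigma_2\sigma_3}.
\end{equation}
The coefficients are smooth functions of $K$.
We assume that $A,C>0$ and that each $B_i$ is either positive or
identically zero.
This form includes ferromagnetic two- and three-site couplings.
It also includes any connected ferromagnetic cell attached to the three
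corners, once its inner spins are summed out.
The cylinder consists of closed rows of $L$ up-triangles.

The family (\ref{eq:W}) has the duality found in \cite{BTA78,WL80}.
Let us recall why it holds at every width.
On a torus, choose one of the five terms of $W$ in each cell, and let
$n_A$ and $n_C$ count the terms $A$ and $C$.
Place dual sites in the down-triangles.
The three dual sites around a cell are all joined for the term $A$, and
none are joined for $C$.
For $B_i$, the two that are not separated by the bond are joined.

A point inversion, which preserves the torus, turns this into a
configuration of the original lattice with $A$ and $C$ interchanged and
each $B_i$ preserved.
Euler's formula relates the numbers of clusters by
$k-k^*=n_A-n_C+O(1)$.
In the limit of infinite length we get
\begin{equation}
 \label{eq:dual}
 f_L(A,B_i,C)=f_L(C/q,\,B_i,\,qA).
\end{equation}

Let $K_0$ be a point where $C=qA$.
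This is the criticality condition of \cite{BTA78,WL80}; for rigorous
results with three-site couplings see \cite{CL06}.
For a planar cell of pair interactions, $K_0=K_c$ follows from
(\ref{eq:decay}).
Indeed, at $K_0$ the direct and dual cells have proportional weights.
If $K_0\neq K_c$, both models would thus obey (\ref{eq:decay}).
This is impossible, since a large square is always crossed by a direct
or a dual path.

Introduce the variables
\[
 x=\frac12\ln\frac{C}{qA},\qquad \beta_i=\frac{B_i}{\sqrt{AC}} .
\]
By homogeneity, $f_L=\frac12\ln(AC)+F_L(x,\beta_i)$, and by
Eq.~(\ref{eq:dual}) the function $F_L$ is even in $x$.
Denoting $K$-derivatives by primes, we obtain at $K_0$
\begin{equation}
 \label{eq:uL}
 u_L(K_0)=\frac12(\ln AC)'+\sum_i\beta_i'\,
 \frac{\partial F_L}{\partial\beta_i}\Big|_{x=0}.
\end{equation}
Hence $u_L(K_0)$ does not depend on $L$ if all $\beta_i'(K_0)$ vanish.
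Geometrically, the temperature path must cross the self-dual manifold
in the direction which the duality reverses.
This idea is due to Sawicki \cite{S98}, who applied it to the
Ashkin--Teller model.

Let us show that for an isotropic cell ($B_i=B$, $\beta_i=\beta$) and
$q\neq2$ the condition is also necessary.
We need $f_1$ and $f_2$ at $A=1$, $C=q$.
They are contained in the solution of Ref.~\cite{Yu01}, and we write
them in a form suited to differentiation.
Put
\[
 p=\frac1{1+B},\quad \mu=2+(q-2)p,\quad \rho=2+(q-2)p^2,\quad
 \ell=q+\mu,\quad w=\ell+\mu .
\]
For $L=1$, summation over the apex spin gives $e^{f_1}=\ell/p$.
For $L=2$, classify the two spins of a row as equal or unequal.
Summation over the next row gives the transfer matrix
\[
 \frac1{p^2}
 \begin{pmatrix}\ell^2-(q-1)w&(q-1)w\\ \rho&\mu^2-\rho\end{pmatrix}.
\]
(For noninteger $q$ this is the transfer matrix on partitions, written
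in another basis.)
Since $\ell^2-\mu^2=qw$, the largest eigenvalue is $(\ell^2-wz)/p^2$,
where $z>0$ is the smaller root of
\[
 z^2-(2q-1+\theta)z+q(q-1)=0,\qquad \theta=\rho/w .
\]
Consequently $f_1-f_2=-\frac12\ln(1-y)$ with $y=wz/\ell^2$.

The discriminant $D=(2q-1+\theta)^2-4q(q-1)$ exceeds one, and
$d\ln z/d\theta=-D^{-1/2}$.
Differentiation gives
\begin{equation}
 \label{eq:dy}
 \frac{d\ln y}{dp}=-\frac{2(q-2)}{w}
 \left[\frac{\mu}{\ell}-\frac{\theta-p}{\sqrt D}\right].
\end{equation}
We have $\rho-\mu=(2-q)p(1-p)\leq p$ and $w>\ell>1$.
Hence $\theta\leq(\mu+p)/w<\mu/\ell+p$, and the square bracket is
positive.
As $p$ decreases with $\beta$, Eqs.~(\ref{eq:uL}) and (\ref{eq:dy})
yield
\begin{equation}
 \label{eq:sign}
 {\rm sign}\,\bigl[u_1(K_0)-u_2(K_0)\bigr]
 ={\rm sign}\,\bigl[(q-2)\,\beta'(K_0)\bigr].
\end{equation}

For $q=2$ the three pair symbols in (\ref{eq:W}) add up to
$1+2\delta_{\sigma_1\sigma_2\sigma_3}$.
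We may then replace $(A,B,C)$ by $(A+B,0,C+2B)$, which preserves $K_0$
and makes $\beta$ vanish identically.

This completes the classification.
{\em For an isotropic cell and $q>1$ the following statements are
equivalent: (a) $u_1(K_0)=u_2(K_0)$; (b) $u_L(K_0)$ is the same for all
$L$; (c) $q=2$ or $\beta'(K_0)=0$.}

For the usual triangular lattice $\beta^2=1/(3+v)$, and for the
honeycomb lattice $\beta^2=v/(q+3v)$, where $v=e^{KJ}-1$.
On these lattices, therefore, $u_1(K_c)=u_2(K_c)$ holds for $q=2$ and
for no other real $q>1$.
The sign in Eq.~(\ref{eq:sign}) agrees with the shifts tabulated in
\cite{S98a}.

For pure three-site interactions we have $A=1$, $B=0$, and $C=v=e^K-1$.
Thus $K_0=\ln(1+q)$, and
\begin{equation}
 \label{eq:three}
 u_L(K_0)=\frac12(1+q^{-1})\qquad\mbox{for all } L .
\end{equation}
For $L=1,2$ this is the result of Ref.~\cite{Yu01}.

In this model we can also exclude other roots.
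The FKG inequality holds for the occupied triangles, since each of them
acts as a pair of bonds opened together.
On a torus all triangles are equivalent, so their density
$n=v\,\partial f/\partial v$ obeys
$v\,\partial n/\partial v\geq n(1-n)$.
This says that $e^f$ is a convex function of $v$, and convexity passes
to the limit $E(v)=e^{f_L}$.

Since $e^{f_1}=q+v$, the difference $u_L-u_1$ has the sign of
$(q+v)\,dE/dv-E$.
This function is analytic, and it is nondecreasing because its
derivative is $(q+v)\,d^2E/dv^2$.
For $L\geq2$ we have $E\to q$ and $dE/dv\to1/q$ as $v\to0$, so the
function starts from $1-q<0$.
It therefore has at most one zero.
Together with Eq.~(\ref{eq:three}) this gives
\begin{equation}
 \label{eq:unique}
 {\rm sign}\,\bigl[u_L(K)-u_1(K)\bigr]
 ={\rm sign}\,\bigl[K-\ln(1+q)\bigr]\qquad(L\geq2,\ K>0).
\end{equation}
Thus for this model Wosiek's maximum criterion is exact for moments of
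every order.

%----------------------------------------------------------------------

\section{Discussion}
\label{sec:Disc}

In Ref.~\cite{Yu01} exactness was derived from a self-duality relation
of the form
\begin{equation}
 \label{eq:self}
 f_L(K^*)=f_L(K)+g(K)\qquad\mbox{for all } L .
\end{equation}
Here $K^*(K)$ exchanges high and low temperatures, so that
$K^*\to\infty$ as $K\to0$.
Such a relation may come from duality alone or from duality combined
with the star--triangle transformation.
The question raised there was whether $u_L(K_c)$ can be independent of
$L$ without it.
We show that it can, for every integer $q\geq3$.

Take the triangular lattice with pair coupling $J=1-\gamma$.
Add a spin at the center of each up-triangle, joined to the three
corners with coupling $\tilde J=\gamma$.
With $v=e^{KJ}-1$ and $\tilde v=e^{K\tilde J}-1$, summation over the
central spin gives
\begin{align*}
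 A&=q+3\tilde v,\qquad B=vA+(1+v)\tilde v^2,\\
 C&=(3v^2+v^3)A+3v(1+v)(2+v)\tilde v^2+(1+v)^3\tilde v^3 .
\end{align*}
For $0\leq\gamma\leq1$ the ratio $C/A$ increases strictly with $K$ from
$0$ to $\infty$.
Hence $K_0$ is unique and depends continuously on $\gamma$.

At $\gamma=0$ we have the triangular lattice, where $\beta'(K_0)<0$.
At $\gamma=1$ we have the honeycomb lattice, where $\beta'(K_0)>0$.
So $\beta'(K_0)=0$ for some $\gamma\in(0,1)$.
For this ferromagnet, by section~\ref{sec:Tri}, all finite-size
corrections to the critical internal energy vanish.

To exclude Eq.~(\ref{eq:self}), we compare the two ends of the
temperature axis.
Write
\[
 W=W_0\bigl[1+\xi(\chi_{12}+\chi_{23}+\chi_{31})+\eta\chi_{123}\bigr],
\]
where $\chi_{ij}=q\delta_{\sigma_i\sigma_j}-1$,
$\chi_{123}=q^2\delta_{\sigma_1\sigma_2\sigma_3}-1-\chi_{12}-\chi_{23}
-\chi_{31}$, and
\[
 W_0=A+\frac{3B}{q}+\frac{C}{q^2},\qquad
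 \xi=\frac{qB+C}{q^2W_0},\qquad \eta=\frac{C}{q^2W_0}\leq\xi .
\]
The differences $X=f_1-f_3$ and $Y=f_2-f_3$ depend only on $\xi$ and
$\eta$.
They are analytic at $\xi=\eta=0$, where the spin transfer matrices have
rank one.
Each $\chi$ has zero mean in each of its spins.
A term in the expansion of $\prod W$ therefore vanishes if some site
occurs in exactly one factor $\chi$.

For $L=1$ we have $e^{f_1}=qW_0[1+(q-1)\xi]$.
For $L=3$ two cells share at most one site.
A factor $\chi_{123}$ then needs three more factors, so $\eta$ does not
appear below the fourth order.

For $L=2$, the apex of a factor $\chi_{123}$ must be covered by a cell
of the next row.
In the third order both base sites must then be covered by the other
cell of the same row.
The only possibility is two factors $\chi_{123}$ in one row, with their
apexes joined by a factor $\chi_{ij}$.
There is one such term per cell, and its mean is
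$\langle\chi_{123}^2\rangle=(q-1)(q-2)$.
Hence
\begin{align*}
 X(\xi,\eta)&=X(\xi,0)+O(\eta\xi^3),\\
 Y(\xi,\eta)&=Y(\xi,0)+(q-1)(q-2)\eta^2\xi+O(\eta\xi^3).
\end{align*}
Since $X(\xi,0)=(q-1)\xi+O(\xi^2)$, there is a function $\Psi$, analytic
near zero, with $Y(\xi,0)=\Psi(X(\xi,0))$.
As $\xi\to0$ we obtain
\begin{equation}
 \label{eq:inv}
 \frac{Y-\Psi(X)}{X^5}=\frac{q-2+o(1)}{(q-1)^4}
 \Bigl(\frac{\eta}{\xi^2}\Bigr)^2+O\Bigl(\frac{\eta}{\xi^2}\Bigr).
\end{equation}

As $K\to0$ in our model, $\xi$ is of order $K$ and $\eta$ is of order
$K^2$, so the expression (\ref{eq:inv}) stays bounded.
As $K\to\infty$ we first apply Eq.~(\ref{eq:dual}), which does not
change $X$ and $Y$.
The new $\xi$ and $\eta$ are of order $B/C$ and $A/C$ and tend to zero.
Now $\eta/\xi^2$ is of order $AC/B^2$, that is, of order $e^{KJ}$, and
the expression (\ref{eq:inv}) diverges.
But Eq.~(\ref{eq:self}) would give the same $X$ and $Y$ at $K$ and
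$K^*$.
It therefore fails, already for $L=1,2,3$.

The model does belong to the self-dual family (\ref{eq:W}).
Its temperature path, however, is not mapped onto itself, and at $K_c$
it is only tangent to its dual image.

Let us return to the general result (\ref{eq:main}).
In calculations one often takes $L'=L+1$.
This choice is covered when $q$ is an integer and the weighted lattice
has a mirror line perpendicular to ${\bf a}$.
Such lines repeat with spacing $|{\bf a}|/2$.
Replace each bond crossing one of them by two equal ferromagnetic bonds
in series, and each bond lying on one by two equal bonds in parallel.
The spin transfer matrix of a strip along ${\bf a}$ then has the form
$UU^T$, with eigenvalues $\lambda_1\geq\lambda_2\geq\ldots\geq0$.

In this case $Z_\circ/\Lambda=\sum_j(\lambda_j/\lambda_1)^L$, so
$L\Delta_L$ does not increase with $L$.
This gives $\Delta_L/(L+1)\leq f_L-f_{L'}\leq\Delta_L$, and the proof of
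(\ref{eq:main}) goes through for all $L'>L$.

Some questions remain open.
We have no estimate of the speed of convergence in (\ref{eq:main}).
For a general lattice we have not excluded further roots of
Eq.~(\ref{eq:uu}) far from $K_c$, so the root must be chosen by the
criterion (\ref{eq:max}).
Finally, the proofs use ferromagnetic couplings in an essential way.
For the antiferromagnetic square lattice no root of $u_1=u_2$ was found
in \cite{Yu01}.

%----------------------------------------------------------------------

\section{Conclusions}
\label{sec:Concl}

We derived the bounds (\ref{eq:bounds}) for a closed Potts chain with an
arbitrary ferromagnetic cell.
For every periodic planar Potts ferromagnet with $q>1$, they give the
exact decay rate (\ref{eq:rate}) of the finite-size correction to the
free energy.
As a consequence, the root of the internal energy equation selected by
the maximum criterion converges to the critical coupling.
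Duality and isotropy are not needed for the method to give the correct
limit.

For the triangular lattice with an isotropic cell in alternate faces,
exactness for the widths $1$ and $2$ is equivalent to exactness for all
widths.
It holds if and only if $q=2$ or $B^2/AC$ is stationary at the self-dual
point.
This condition is satisfied by the model with pure three-site
interactions.
For each integer $q\geq3$ it is also satisfied by a model with pair
interactions that has no self-duality relation.

%----------------------------------------------------------------------

\end{document}
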